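\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}[thm]{Example}

\newcommand\Mod{\operatorname{Mod}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Tw{\operatorname{Tw}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ord{\operatorname{ord}}
\newcommand\wtf{{\widetilde f}}
\newcommand\wtg{{\widetilde g}}
\newcommand\wtA{{\widetilde A}}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathcal F}
\newcommand\RR{\mathcal R}
\newcommand\OO{\mathcal O}

\begin{document}
\title{Erasing marked points of arbitrary Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ be obtained from a Thurston map $\wtf$ by erasing some marked points. Bartholdi and Dudko reduced the conjugacy and centralizer problems for $\wtf$ to those for $f$ when $\wtf$ is geometric. We treat all Thurston maps.

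  The erased periodic points lie in a canonical subsurface on which $\wtf$ is a homeomorphism. The maps lying over $f$ fall into finitely many families, and conjugacy by braids within a family is conjugacy of these homeomorphisms. This gives an exact sequence for centralizers, the invariant that must be added to a portrait of bisets to make it complete, and a necessary and sufficient condition for conjugacies of portraits to come from conjugacies of maps.

  For every fixed $f$ the classification is computable in polynomial time. It reduces the conjugacy problem for maps lying over $f$ to conjugacy and centralizer problems for homeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{Thurston map} $f\colon(S^2,A)\to(S^2,A)$ is an orientation-preserving branched covering, here always of degree at least $2$, together with a finite forward-invariant set $A$ containing its critical values. The pure mapping class group $\Mod(A)$ acts on isotopy classes of such maps by pre- and by post-composition, and the two-sided orbit of $f$ is its \emph{mapping class biset} $M(f)$. Conjugacy always refers to this group, and $Z(f)\le\Mod(A)$ denotes the centralizer of $f$.

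Let $\wtf$ be a Thurston map with marked set $\wtA=A\sqcup D$, and suppose that erasing $D$ leaves a Thurston map $f$ with $\#A\ge3$. Set $X=S^2\setminus A$. In the Birman sequence
\[1\to\Br\to\Mod(\wtA)\to\Mod(A)\to1\]
the kernel is the group of pure braids in $X$ based at $D$. Bartholdi and Dudko~\cite{BD3} describe the corresponding extension $M(\wtf)\to M(f)$, and record the erased points by a \emph{portrait} in the biset $B(f)$ of $f$. Suppose that $\wtf$ is \emph{geometric}, namely B\"ottcher expanding or a quotient of a torus endomorphism without eigenvalue $\pm1$; up to isotopy, this means that $\wtf$ has no Levy cycle. Then~\cite[Theorem~E]{BD3} states:
\begin{itemize}
\item[(E1)] a map is conjugate to $\wtf$ if and only if its biset and portrait are conjugate to those of $\wtf$;
\item[(E2)] the portrait has trivial centralizer, and $Z(\wtf)$ maps isomorphically onto the stabilizer in $Z(f)$ of the conjugacy class of the portrait;
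\item[(E3)] the image of $Z(\wtf)$ has finite index in $Z(f)$.
\end{itemize}
Each of these statements can fail when there are Levy cycles, see~\S\ref{ss:examples}. In this article we prove what replaces them for an arbitrary Thurston map, with no geometric assumption on either $\wtf$ or $f$.

\subsection{Levy hulls}
Assume first that all points of $D$ are periodic. A \emph{piece} is a compact connected subsurface of $S^2$, with boundary disjoint from $\wtA$, each of whose complementary discs (its \emph{holes}) contains at least two marked points. It is a \emph{Levy piece} if some iterate of $\wtf$ maps an isotopic copy of it homeomorphically onto it.

We show that every $d\in D$ lies in a largest Levy piece $L_d$, and that these pieces are equal or disjoint. Their union $L=L(\wtf)$ is the \emph{Levy hull} of $D$. After an isotopy, $\wtf$ restricts to a homeomorphism $\psi\colon L\to L$. We call the hull \emph{trivial} if every $L_d$ is a disc containing no marked point but $d$.

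Write $m\wtf=\wtf\phi(m)$ whenever the mapping class $m$ lifts through $\wtf$. On the group $\Br(L)$ of braids with strands in $L$, this is the automorphism $\phi(m)=\psi^{-1}m\psi$. For a group $H$ on which $\phi$ is an endomorphism, let $H^\phi$ be the fixed subgroup, and let $\RR(H)$ be the quotient of $H$ by twisted conjugacy $m\sim\phi(h)mh^{-1}$. Thus $\RR(\Br(L))$ is the set of homeomorphisms $\psi m$ of $L$ up to conjugation by braids.

Let $\FF$ be the set of isotopy classes rel $\wtA$ of Thurston maps that agree with $\wtf$ on $\wtA$ and are isotopic to $f$ rel $A$. It is the fibre of $M(\wtf)\to M(f)$ over $f$, see~\cite[\S2.7]{BD3}.

\begin{mainthm}[proven in~\S\ref{ss:finite}]\label{thm:A}
  Let $\wtf$ be any Thurston map, and let $D$ consist of periodic points. There are finitely many maps $\wtf_1,\dots,\wtf_r\in\FF$, with hulls $L_i$ and lifting maps $\phi_i$, such that:
  \begin{enumerate}
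  \item every element of $\FF$ is conjugate under $\Br$ to a map $\wtf_im$ with $m\in\Br(L_i)$, for exactly one $i$;
  \item for $m,m'\in\Br(L_i)$, a braid $h\in\Br$ conjugates $\wtf_im$ to $\wtf_im'$ if and only if $h\in\Br(L_i)$ and $m'=\phi_i(h)mh^{-1}$.
  \end{enumerate}
  Moreover a finite-index subgroup $Z_0\le Z(f)$ acts on $\RR(\Br(L))$, and the sequence
  \[1\to\Br(L)^\phi\to Z(\wtf)\to Z_0\to\RR(\Br(L))\]
  is exact, in the sense that the image of $Z(\wtf)$ is the stabilizer of the trivial class.
\end{mainthm}

\subsection{Portraits of bisets}
Now let $D$ be arbitrary. Let $A'$ be the union of $A$ and the periodic points of $D$, and let $f'$ be the map marked by $A'$. By the hull $L$ we mean that of $f'$.

Fix an orbisphere structure $\ord\colon A\to\{2,3,\dots,\infty\}$ for $f$, and give the points of $D$ order $1$. The \emph{knitting group} $K\le\Br$ consists of the braids all of whose strands are trivial in $\pi_1(S^2,A,\ord)$. By~\cite[\S2 and Theorem~C]{BD3}, it is normal in $\Mod(\wtA)$, the map $\phi$ is an endomorphism of $K$, and the biset and portrait determine a map exactly up to $K$. A conjugacy from the biset and portrait of $\wtg$ to those of $\wtf$ is therefore a coset $Kh\subset\Mod(\wtA)$ with $h\wtg h^{-1}\in\wtf K$. We call it a \emph{portrait conjugacy}. Let $K'$ be the knitting group of $A'$ over $A$, and set $K_L=K'\cap\Br(L)$.

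\begin{mainthm}[proven in~\S\ref{ss:promotion}]\label{thm:B}
  Let $\wtf$ be any Thurston map. Every portrait conjugacy $Kh$ from $\wtg$ to $\wtf$ has an invariant $\omega(Kh)\in\RR(K_L)$, and all values occur. The coset $Kh$ contains a conjugacy from $\wtg$ to $\wtf$ if and only if $\omega(Kh)$ is the trivial class. In that case the group $K_L^\phi$ acts simply transitively on the conjugacies that it contains.
\end{mainthm}

\begin{maincor}\label{cor:C}
  \begin{enumerate}
  \item Suppose that no $L_d$ contains a point of $A'\setminus\{d\}$ of finite order. Then every portrait conjugacy to $\wtf$ contains a unique conjugacy. In all other cases there are infinitely many maps, pairwise non-conjugate under $\Br$, with the same biset and portrait as $\wtf$.
  \item If the hull is trivial, then \textup{(E1)--(E3)} hold.
  \end{enumerate}
\end{maincor}
For $\ord\equiv\infty$, the condition in~(1) says that no Levy piece contains two erased periodic points. A geometric map has trivial hull, since a boundary curve of a larger $L_d$ would be an essential Levy curve. So~(2) contains~\cite[Theorem~E]{BD3}; it also applies to obstructed maps such as that of Example~\ref{ex:2}.

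\subsection{Algorithms}
As in~\cite{BD3}, an element of $M(\wtf)$ is given by a member of a finite basis and a word in generators of $\Mod(\wtA)$. A \emph{zipped word} is a word in Dehn twists whose exponents are written in binary. An \emph{oracle for homeomorphisms} receives two mapping classes of a sphere with at most $\#\wtA$ marked points, each given by a zipped word times one of finitely many fixed classes. It decides whether they are conjugate by a pure class, and returns a conjugator and generators of the pure centralizer.

\begin{mainthm}[proven in~\S\ref{ss:algo}]\label{thm:D}
  Fix any Thurston map $\wtf$.
  \begin{enumerate}
  \item If $D$ is periodic, there is a polynomial-time algorithm that, given $\wtg\in\FF$, returns the index $i$ and zipped words for $h\in\Br$ and $m\in\Br(L_i)$ with $h\wtg h^{-1}=\wtf_im$.
  \item For arbitrary $D$, there is an algorithm that, given $\wtg_1,\wtg_2\in M(\wtf)$ and words conjugating their images in $M(f)$ to $f$, decides whether $\wtg_1$ and $\wtg_2$ are conjugate. It calls the oracle for homeomorphisms a bounded number of times, and not at all if $\wtg_1$ has trivial hull. Its running time is polynomial in the length of the input and of the oracle's answers.
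  \end{enumerate}
\end{mainthm}
The conjugating words in~(2) are what a solution of the conjugacy problem in $M(f)$ supplies. Homeomorphisms cannot be avoided: the conjugacy problem in pure braid groups is a special case, with $M(f)$ a single point (Example~\ref{ex:1}). The main estimate is Theorem~\ref{thm:survival}. It implies that a braid of length $s$ that lifts indefinitely enters $\Br(L)$ after $O(\log^2s)$ lifts, although lifting need not shorten paths.

The algorithms contain finitely many data depending on $\wtf$, and the polynomials depend on $\wtf$ as well. We do not prove a bound that is uniform over all conjugacy classes in $M(f)$.

\subsection{Historical remarks}
The closest earlier work is~\cite{BD3}. There, portrait conjugacies are promoted to conjugacies when $\wtf$ is geometric or $D$ has no periodic point. Efficient algorithms are given for geometric maps and for twists of rational maps (Corollaries~F and~G), and maps over a geometric $f$ are shown to be tunings by homeomorphisms. We borrow from that article the repeated lifting of a knitting element and the Diophantine treatment of torus maps. Selinger and Yampolsky~\cite{SY} and Prochorov~\cite{Pr} decide when a marked map over an affine or holomorphic $f$ is again of that kind. Thurston equivalence is decidable in general~\cite{BD2,RSY}, without a polynomial bound; our Lemma~\ref{lem:extend} follows the treatment of centralizers in~\cite{BD2}.

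Subsurfaces mapped homeomorphically go back to Rees~\cite{Re} in degree $2$. The hull is a pointed version of the maximal Levy kernel of~\cite[\S2]{BD4}; what we need in addition is that it attracts all graphs that lift indefinitely. Counting intersections under degree-one lifts is an idea used in~\cite{PT,BD4}. The cells of~\S\ref{ss:cells} are small maps in the sense of Pilgrim~\cite{Pi}, and~\S\ref{ss:rays} concerns leaves of the natural extension, as in~\cite{LM}. For homeomorphisms, conjugacy under $\Br$ is the strong Nielsen equivalence of Asimov and Franks~\cite{AF}.

\subsection{Notations}
Unlike~\cite{BD3}, we compose maps from right to left. We set $p=\#\wtA$. Isotopies are rel $\wtA$ unless otherwise stated. Two lifts of a homeomorphism that both fix $A$ pointwise are equal, since they differ by a deck transformation with three fixed points.

Maps, paths and subsurfaces are piecewise linear, with rational data, for a fixed triangulation of $S^2$. The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on $\wtf$. A path or a motion of points is \emph{short} if it has $O(1)$ straight segments. Lifting multiplies the number of segments by at most $C$.

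\section{Levy pieces}
In this section $D$ is periodic. Its points are not critical, since their images are not in $A$. We denote by $F$ a map isotopic to an iterate of $\wtf$.

\subsection{Ranks and towers}
A compact connected polyhedron $Q\subset S^2$ partitions $\wtA$ into \emph{blocks}: the singletons $\{a\}$ with $a\in Q$, and the non-empty intersections of $\wtA$ with components of $S^2\setminus Q$. The \emph{rank} $\rk Q\in\{1,\dots,p\}$ is the number of blocks. The \emph{span} $[Q]$ is the piece obtained from a small regular neighbourhood of $Q$ by filling in the complementary discs with at most one marked point.

\begin{lem}\label{lem:rank}
  \begin{enumerate}
  \item If $Q\subset Q'$, then $\rk Q\le\rk Q'$, and in case of equality $[Q]$ and $[Q']$ are isotopic.
  \item Suppose that $F$ has no critical point on $Q'$ and maps it bijectively onto $Q$. Then $\rk Q'\le\rk Q$. In case of equality, $Q'$ has at least as many singleton blocks as $Q$. If these numbers are also equal, then $F$ maps a copy of $[Q']$ homeomorphically onto $[Q]$.
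  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The blocks of $Q'$ refine those of $Q$. If they coincide, then every hole of $[Q]$ contains exactly one hole of $[Q']$, with the same marked points.

  (2) The map $F$ takes a regular neighbourhood of $Q'$ homeomorphically to one of $Q$, and this matches their complementary discs. The preimages of a disc with at most one marked point are discs. The disc matching it is therefore one of these preimages, and is mapped homeomorphically. We obtain an injection from the blocks of $Q'$ to those of $Q$ under which only singletons are sent to singletons. This proves the first two claims. Under the last hypothesis, holes are matched with holes, and all other discs are mapped homeomorphically.
\end{proof}

A \emph{tower} is a sequence $Q_j=u_j(T)$, where $T$ is a compact polyhedron, the maps $u_j\colon T\to S^2$ satisfy $Fu_{j+1}=u_j$, and $Q_{j+1}$ contains no critical point. It has a \emph{loss} at $j$ if $F$ is not injective on $Q_{j+1}$. It is a tower \emph{at} a fixed point $d$ if every $Q_j$ is connected and contains $d$. For each $w$, the unions
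\[Q_{j,w}=Q_j\cup Q_{j+1}\cup\dots\cup Q_{j+w}\]
again form a tower.

\begin{lem}\label{lem:loss}
  A tower has finitely many losses.
\end{lem}
\begin{proof}
  The set of coincidences $E_j=\{(x,y)\in T^2\mid u_j(x)=u_j(y)\}$ is a compact polyhedron. Since $F$ is locally injective along $Q_{j+1}$, the subset $E_{j+1}$ is open and closed in $E_j$. Each loss thus removes one of the finitely many components of $E_0$.
\end{proof}

\begin{lem}\label{lem:attract}
  Let $(Q_j)$ be a tower at $d\in D$, and suppose that $(Q_{j,p})_j$ has no loss at any $j\ge J$. Then every $Q_j$ with $j\ge J+p^2$ lies in a Levy piece.
\end{lem}
\begin{proof}
  For $0\le w\le p$, the rank of $Q_{j,w}$ is non-increasing in $j\ge J$. These $p+1$ sequences drop at most $p^2-1$ times in all. Hence there is $j\in[J,J+p^2)$ with $\rk Q_{j+1,w}=\rk Q_{j,w}$ for all $w\le p$. The rank is non-decreasing in $w$, so $\rk Q_{j,w}=\rk Q_{j,w+1}$ for some $w<p$.

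  Both $Q_{j,w}$ and $Q_{j+1,w}$ lie in $Q_{j,w+1}$ and have its rank, so their spans are isotopic. By Lemma~\ref{lem:rank}(2), $Y=[Q_{j,w}]$ is a Levy piece, and the component of $F^{-1}(Y)$ containing $d$ is isotopic to $Y$. By lifting the isotopy, the same holds for the component of $F^{-i}(Y)$ containing $d$, for all $i$. That component contains $Q_{j+i}$.
\end{proof}

\subsection{The hull}
\begin{prop}\label{prop:hull}
  Every $d\in D$ lies in a Levy piece $L_d$, unique up to isotopy, into which every Levy piece containing $d$ can be isotoped. The $L_d$ can be chosen equal or disjoint, and $\wtf$ can be isotoped so as to map their union $L$ homeomorphically onto itself. Every hole of $L_d$ contains at least two post-critical points.
\end{prop}
\begin{proof}
  A small disc about $d$ is a Levy piece. Let $L_d$ be a Levy piece of maximal rank containing $d$. If $Y\ni d$ is any Levy piece then, for a suitable iterate $F$, the components of $F^{-j}(Y)$ containing $d$ form a tower of copies of $Y$. The union of the towers of $Y$ and $L_d$ is a tower at $d$. By Lemmas~\ref{lem:loss} and~\ref{lem:attract} it eventually lies in a Levy piece, which is isotopic to $L_d$ by maximality of the rank. This proves the first claim.

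  If the towers of $L_d$ and $L_e$ meet at every level, the same argument shows that $L_d$ and $L_e$ are isotopic. Otherwise they are disjoint from some level on. This gives disjoint representatives.

  Lift $Y_0=L_{\wtf(d)}$ repeatedly through $\wtf$ along the cycle of $d$, obtaining $Y_1\ni d$, $Y_2$, and so on. For some $q$, every $Y_{qj}$ is a copy of $Y_0$ mapped homeomorphically. By Lemma~\ref{lem:rank}(2) the ranks and the numbers of singleton blocks are constant, so $Y_1$ is a piece. It is isotopic to $Y_{q+1}$, hence Levy. Thus $\rk L_d\ge\rk L_{\wtf(d)}$. Going around the cycle we get equality, so $Y_1$ is isotopic to $L_d$. A union of components of $\wtf^{-1}(L)$ is therefore isotopic to $L$ and mapped homeomorphically, and we precompose $\wtf$ with that isotopy.

  Finally let an iterate $F$ preserve $L_d$ and each of its boundary curves. If a hole $H$ had at most one post-critical point, the component of $F^{-1}(H)$ adjacent to $\partial H$ would be a disc, hence $H$ itself, mapped with degree one. Then $L_d\cup H$ would be a Levy piece of larger rank.
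\end{proof}

The group $\Br(L)$ is the direct product of the pure braid groups of the surfaces $Y\setminus A$, for $Y$ a component of $L$. Indeed a braid in $Y\setminus A$ is recovered by forgetting the other strands and all but one point of $A$ in each hole of $Y$. In particular $\Br(L)=1$ if the hull is trivial.

\section{Conjugacy and centralizers}
\subsection{Liftable braids}
We still assume that $D$ is periodic. A braid lifts to $\Br$ exactly when the lifts of its strands that start on $D$ are closed. Let $\Br^\infty\le\Br$ be the subgroup on which all powers of $\phi$ are defined. It contains $K$ and $\Br(L)$. For $m\in\Br^\infty$ we have
\begin{equation}\label{eq:step}
  m(\wtf m)m^{-1}=\wtf\phi(m).
\end{equation}

\begin{prop}\label{prop:fitting}
  If $m\in\Br^\infty$, then $\phi^j(m)\in\Br(L)$ for all large $j$. More precisely, let $F$ be isotopic to $\wtf^q$ and fix $D$ pointwise, and let $Q_j$ be the union of the $F^j$-lifts, based at $D$, of the strands of $m$. If $(Q_{j,p})_j$ has no loss at any $j\ge J$, then $\phi^{q(J+p^2)}(m)\in\Br(L)$.
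\end{prop}
\begin{proof}
  Such a $J$ exists by Lemma~\ref{lem:loss}. From level $J$ on, the components of $Q_j$ form towers at points of $D$. For $j=J+p^2$, each component lies in a copy of some $L_d$, by Lemma~\ref{lem:attract} and Proposition~\ref{prop:hull}. The braid $\phi^{qj}(m)$ is a product of commuting braids, one for each component, and each of them belongs to $\Br(L)$.
\end{proof}

We call $\wtf\Br(L)$ the \emph{stratum} of $\wtf$. A \emph{lifting sequence} from $\wtg\in\FF$ to $\wtf$ is a sequence of braids $h_0,h_1,\dots\in\Br$ with $h_j\wtg=\wtf h_{j+1}$.

\begin{prop}\label{prop:strata}
  \begin{enumerate}
  \item All maps in a stratum have the same hull. The strata partition $\FF$, and conjugation sends strata to strata.
  \item If $h\in\Br$ conjugates $\wtf m$ to $\wtf m'$, with $m,m'\in\Br(L)$, then $h\in\Br(L)$ and $m'=\phi(h)mh^{-1}$.
  \item Let $q\ge1$. A map $\wtg\in\FF$ is conjugate under $\Br$ into the stratum of $\wtf$ if and only if there is a lifting sequence from $\wtg^q$ to $\wtf^q$. If $h_0$ is its first term, then $h_0\wtg h_0^{-1}\in\wtf\Br^\infty$.
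  \end{enumerate}
\end{prop}
\begin{proof}
  (1) For $m\in\Br(L)$, the map $\wtf m$ sends $L$ homeomorphically onto itself, so $L\subset L(\wtf m)$. Then $m^{-1}\in\Br(L(\wtf m))$, and the reverse inclusion follows in the same way. The hull is natural under conjugation.

  (2) The hypothesis says that $h$ lifts and $\phi(h)=m'hm^{-1}$. By induction $h\in\Br^\infty$ and $\phi^j(h)\in\Br(L)\,h\Br(L)$ for all $j$. Proposition~\ref{prop:fitting} gives $h\in\Br(L)$.

  (3) If $h\wtg h^{-1}=\wtf m$ with $m\in\Br(L)$, then $h_j=\phi^{j-1}(m)\cdots\phi(m)mh$ is a lifting sequence from $\wtg$ to $\wtf$, and $(h_{qj})_j$ is one for the iterates.

  Conversely, let $h_0$ start a lifting sequence for the iterates. As $\wtg$ and $\wtf$ are isotopic rel $A$, there are homeomorphisms $h_j$, isotopic to the identity rel $A$, with $h_j\wtg=\wtf h_{j+1}$. By hypothesis the $h_{qj}$ fix $D$ pointwise. If $h_{j+1}$ fixes $D$ pointwise then so does $h_j$, so all $h_j$ are braids. Put $m_j=h_{j+1}h_j^{-1}$. Then $h_j\wtg h_j^{-1}=\wtf m_j$ and $m_j\wtf=\wtf m_{j+1}$, so $m_0\in\Br^\infty$. We conclude by~\eqref{eq:step} and Proposition~\ref{prop:fitting}.
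\end{proof}

\subsection{Preperiodic points}
Now let $D$ be arbitrary, and fix $\nu$ with $\wtf^\nu(\wtA)\subset A'$. Let $\mathcal H$ be the set of branched coverings $(S^2,\wtA)\to(S^2,A')$ of degree $(\deg f)^\nu$, branched only over $A'$, up to precomposition with homeomorphisms fixing $\wtA$ pointwise. It is a finite set on which $\Mod(A')$ acts. The next lemma is a form of the preperiodic case of~\cite[\S4.5]{BD3}.

\begin{lem}\label{lem:preper}
  Let $\wtg_1,\wtg_2\in M(\wtf)$, and let $h\in\Mod(A')$ conjugate $\wtg_1$ to $\wtg_2$ rel $A'$. Then $h$ comes from a conjugacy rel $\wtA$ if and only if $h\wtg_1^\nu=\wtg_2^\nu$ in $\mathcal H$, and that conjugacy is unique. In particular $Z(\wtf)\to Z(f')$ is injective, with image of finite index.
\end{lem}
\begin{proof}
  Choose a representative $h_0$ of $h$ and successive lifts $h_j$ fixing $A$, with $h_j\wtg_1=\wtg_2h_{j+1}$. An isotopy rel $A'$ from $h_0$ to $h_1$ lifts to an isotopy rel $\wtg_1^{-\nu}(A')\supset\wtA$ from $h_\nu$ to $h_{\nu+1}$. Likewise the class of $h_\nu$ rel $\wtA$ depends only on $h$. The equality in $\mathcal H$ says that $h_\nu$ fixes $\wtA$ pointwise, and then $h_\nu$ is a conjugacy rel $\wtA$. Conversely, if $h_0$ is a conjugacy rel $\wtA$, it is isotopic to $h_\nu$ rel $\wtA$.
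\end{proof}

\subsection{Promotion}\label{ss:promotion}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Write $h\wtg h^{-1}=\wtf k$. Replacing $h$ by $ch$, with $c\in K$, replaces $k$ by $\phi(c)kc^{-1}$. So $Kh$ defines a class in $\RR(K)$, every class arises, and the theorem holds with $K$ in place of $K_L$. It remains to show that both maps in $K\to K'\leftarrow K_L$ induce bijections on twisted conjugacy classes and on fixed subgroups. Note that $k\sim\phi(k)$ for every $k$.

  The map $K\to K'$ is onto, since we may keep the preperiodic points still, and it commutes with $\phi$. Its kernel is killed by $\phi^\nu$, since an isotopy rel $A'$ lifts through $\wtf^\nu$ to an isotopy rel $\wtA$. Elements with the same image in $K'$ therefore have the same image under $\phi^\nu$. So they are twisted conjugate, and are equal if both are fixed. If $k$ maps to a fixed element of $K'$, then $\phi^\nu(k)$ is fixed and has the same image. This settles the first map.

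  The map $\RR(K_L)\to\RR(K')$ is onto by Proposition~\ref{prop:fitting}. It is injective, and $(K')^\phi=K_L^\phi$, by Proposition~\ref{prop:strata}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}(1)]
  Under the hypothesis, $\Br(L)=\prod_d\pi_1(L_d\setminus A,d)$, and the points of $A\cap L_d$ have infinite order. Each hole contains two points of $A$, so its boundary has infinite order in the orbifold group of the hole. By van Kampen's theorem each factor injects into $\pi_1(S^2,A,\ord)$. Thus $K_L=1$, and Theorem~\ref{thm:B} applies.

  Suppose instead that $L_d$ contains a point $a\ne d$ of finite order $o$. Pushing $d$ around $a$ exactly $o$ times gives an element $k\in K_L$. For $m\in\Br(L)$ set
  \[\chi(m)=\sum_Y\sum_H\sum_{\{x,y\}\subset Y\cap A'}\operatorname{lk}_{S^2\setminus H}(x,y).\]
  Here $Y$ runs over the components of $L$ and $H$ over the holes of $Y$, and the summand is the linking number of the strands of $x$ and $y$ in the oriented disc $S^2\setminus H$; points of $A$ have constant strands. Then $\chi$ is a homomorphism. It satisfies $\chi\phi=\chi$, because $\psi$ preserves orientation, permutes $L\cap A'$, and extends over the holes of each $Y$. So $\chi$ is constant on twisted conjugacy classes, and $\chi(k)\ne0$. By Proposition~\ref{prop:strata}(2) the maps $f'k^j$, $j\in\Z$, are pairwise non-conjugate under braids. Lift $k$ to $K$ to conclude.
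\end{proof}

\section{Lifting paths}
In this section $D$ is periodic. Consider the pairs $(F,\Gamma)$ in which $F$ is isotopic to an iterate $\wtf^q$, the set $\Gamma$ is a union of disjoint, essential, pairwise non-isotopic simple closed curves in $S^2\setminus\wtA$, and $F$ is the identity on
\[\Omega=\Gamma\cup D.\]
We fix such a pair with as many curves as possible, and a base point on each curve. Note that $F$ preserves the two sides of every curve of $\Gamma$.

\subsection{Cells}\label{ss:cells}
A \emph{tile} of depth $j$ is the closure of a component of $S^2\setminus F^{-j}(\Gamma)$. A \emph{nest} is a sequence of tiles $U_0\supset U_1\supset\cdots$, with $U_j$ of depth $j$ and $F(U_{j+1})=U_j$. For instance, the tiles containing a point of $D$ form a nest, and so do the tiles adjacent to one side of a curve of $\Gamma$. In every nest there is $k<p$ with $\rk U_k=\rk U_{k+1}$. We call such a pair $(U,U')=(U_k,U_{k+1})$ a \emph{cell}, and denote it by $U$ for brevity. There are finitely many cells.

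The tiles $U$ and $U'$ have the same blocks. Let $P_U$ contain one point from each block. Extend $F|_{U'}$ by coning: map each complementary disc of $U'$ onto the complementary disc of $U$ bounded by the image of its boundary, using points of $P_U$ as centres where there are any. An unmarked disc lifts to unmarked discs, so we obtain a branched covering $F_U\colon(S^2,P_U)\to(S^2,P_U)$ with critical values in $P_U$ and $F_U^{-1}(U)=U'$. Iterated $F_U$-lifts of paths in $U$ stay in $U'$ and are $F$-lifts.

The set $P_U\setminus(D\cap U)$ is forward invariant under $F_U$ and contains its critical values. So $U\cap X$ contains no post-critical point of $F_U$. Choose a base point $*\in U\setminus\wtA$. If $\deg F_U\ge2$, let $G_U$ and $B_U$ be the fundamental group and the biset of $F_U$ on its minimal orbisphere. For a path $\alpha$ in $U\cap X$, the endpoints and the orbisphere homotopy classes of its iterated $F_U$-lifts depend only on its own class. Let $|\alpha|$ be the word length in $G_U$ of the loop obtained by joining the ends of $\alpha$ to $*$ by short paths. It is well defined up to an additive constant, and is $O(s)$ if $\alpha$ has $s$ segments.

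\begin{lem}\label{lem:cells}
  Every cell is of one of the following types.
  \begin{itemize}
  \item[(H)] $F_U$ is a homeomorphism.
  \item[(E)] $B_U$ is contracting. There is then $e$ such that $|\alpha'|\le\frac12|\alpha|+C$ for every $F_U^e$-lift $\alpha'$ of a path $\alpha$.
  \item[(T)] $G_U$ is the group of maps $z\mapsto\pm z+n$ of $\mathbb R^2$, with $n\in\Z^2$, and $B_U$ is the set of affine maps $\mathcal A^{-1}G_U$, with the actions given by composition. Here $\mathcal A(z)=Mz+v$, with $v\in\frac12\Z^2$ and $M$ an integer matrix with $\det M\ge2$ and irrational eigenvalues.
  \end{itemize}
\end{lem}
\begin{proof}
  Assume $\deg F_U\ge2$. If $\#P_U=2$, then $F_U$ is equivalent to a power map and we are in case~(E). Otherwise we claim that $F_U$ has no Levy cycle.

  If it had one, there would be an oriented curve $\gamma$ in the interior of $U$, essential rel $P_U$, that is isotopic rel $P_U$ to a degree-one preimage $\gamma'$ under some $F_U^l$. Then $\gamma'$ is also an $F^l$-preimage. The isotopy can be performed in the interior of the union of $U$ and its unmarked complementary discs, hence rel $\wtA\cup\Gamma$. So $F^l$ is isotopic to a map that is the identity on $\Omega\cup\gamma$. Each curve of $\Gamma$ has at most one point of $P_U$ on one of its sides, and so is not isotopic to $\gamma$. This contradicts the choice of $\Gamma$.

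  A Thurston map without Levy cycle is isotopic to a geometric map, and the minimal biset of a B\"ottcher expanding map is contracting; see \cite[Theorem~A]{BD4}, \cite[Main Theorem~II]{SY} and \cite[\S\S4.7--4.8]{BD3}. The inequality in~(E) is the usual consequence of contraction~\cite[\S2.11]{Ne}. A geometric map that is not expanding has the biset in~(T), by~\cite[\S4.1]{BD3}: one eigenvalue of $M$ is a non-zero algebraic integer in $(-1,1)$, so both are irrational.
\end{proof}

In case~(T), each $b\in B_U$ has linear part $\pm M^{-1}$ and a unique fixed point $z_b$. All these points lie in one lattice $\Lambda=\frac1c\Z^2$, with $c$ an integer. The integral quadratic form $\delta(v)=\det(v,Mv)$ satisfies
\begin{equation}\label{eq:form}
  \delta(Mv)=(\det M)\,\delta(v),\qquad\delta(v)\ne0\ \text{ for }v\in\mathbb Q^2\setminus\{0\}.
\end{equation}

\subsection{Survival}
Let $\alpha$ be a path in $X$ from $x\in\Omega$ to $y\in\Omega$. We say that it \emph{survives $j$ steps} if its $F^j$-lift starting at $x$ ends at $y$. This property is invariant under homotopy and reversal, and implies survival for fewer steps.

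\begin{lem}\label{lem:incell}
  Let $\alpha$ be a path in $U\cap X$ with endpoints $x,y\in\Omega\cap U'$. In case~\textup{(H)} it survives forever. In the other cases, if it survives $C\log(|\alpha|+2)$ steps then it survives forever.
\end{lem}
\begin{proof}
  The lifts in question are $F_U$-lifts, so case~(H) is clear. In the other cases, slide the endpoints along $\Gamma$ to the base points, so that $x,y$ range over a finite set. It suffices to show that after $O(\log(|\alpha|+2))$ steps the classes of the lifts stay in a set of bounded size. For then a class repeats, and the sequence of lifts is periodic from there on.

  In case~(E) this follows from contraction. In case~(T), choose points $\hat x,\hat y$ over $x,y$ in the universal cover of the orbisphere, and let $b_x,b_y\in B_U$ correspond to the inverse branches fixing them. While $\alpha$ survives, its $j$-th lift runs from $\hat x$ to $g_j\hat y$, with $g_j\in G_U$ and $g_{j+1}=b_xg_jb_y^{-1}$. The vectors $v_j=g_j(z_{b_y})-z_{b_x}\in\Lambda$ satisfy $v_{j+1}=\pm M^{-1}v_j$. By~\eqref{eq:form}, $\delta(v_j)=\delta(v_0)/(\det M)^j$ lies in $c^{-2}\Z$, while $|\delta(v_0)|=O(|\alpha|^2+1)$. Survival for $O(\log(|\alpha|+2))$ steps thus forces $v_0=0$. Then all $g_j$ send $z_{b_y}$ to $z_{b_x}$, and at most two elements of $G_U$ do so.
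\end{proof}

\begin{thm}\label{thm:survival}
  Let $\alpha$ be a path in $X$ with endpoints in $\Omega$ and at most $s\ge2$ segments. If $\alpha$ survives $C\log^2s$ steps, then it survives forever.
\end{thm}
\begin{proof}
  Perturb $\alpha$ so that its interior avoids $D$, crosses $F^{-p}(\Gamma)$ transversally $O(s)$ times, and has $O(s^2)$ self-intersections, all of them transverse double points. Let $\alpha_j$ be the $F^j$-lift starting at $\alpha(0)$. The finite sets $S_j=\{t\mid\alpha_j(t)\in\Omega\}$ decrease, and $\alpha_j=\alpha$ on $S_j$. An \emph{arc at time $j$} is an interval $I$ between consecutive points of $S_j$. It is \emph{permanent} if $\alpha_j|_I$ survives forever.

  \smallskip
  \emph{Claim. There is $R=O(\log s)$, independent of $j$, such that an arc at time $j$ with both ends in $S_{j+R}$ is permanent.}
  \smallskip

  The claim implies the theorem. As long as $\alpha$ survives, an arc at time $j+R$ is a union of consecutive arcs at time $j$. If it consists of just one, it is permanent. Otherwise the first and the last of them have exactly one end in $S_{j+R}$, so neither is permanent. The number of non-permanent arcs is therefore at least halved every $R$ steps. After $O(\log s)$ rounds all arcs are permanent, and $\alpha$ survives forever.

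  To prove the claim, let $I$ be such an arc, with $\alpha|_I$ running from $x$ to $y$. Put $i=j+p$ and $\eta=\alpha_i|_I$. The path $\eta$ survives $R-p$ steps. Its interior avoids $F^{-p}(\Gamma)$, so it lies in the depth-$p$ tile of a nest at $x$, hence in $U'$ for a cell $(U,U')$ of that nest. In case~(H) we are done. In the other cases we must bound a length independently of $j$.

  Let $V=F_U^{-i}(U)$. It contains $x$ and $y$, and $F^i=F_U^i$ on $V$. Its complementary components are discs, each with at most one point of $P_U$. Cut $\eta$ at its intersections with $\partial V$; there are $O(s)$ of them, since they map to intersections of $\alpha$ with $\partial U$. The parts of $\eta$ in $V$ are $F_U^i$-lifts of subpaths of $\alpha$, with $O(s)$ segments in all.

  Every other part is a chord of a complementary disc $H$, and has $O(s^2)$ self-intersections because $\alpha$ does. A chord that winds $\theta$ times around a marked point of $H$ has at least $\theta-1$ self-intersections. Indeed, in the universal cover of the punctured disc, its ends are interlaced with those of its translate by any positive integer less than $\theta$. We may therefore homotope each chord, avoiding $P_U$, to a path on $\partial H$ that makes $O(s^2)$ turns. This changes $\eta$ into a path $\eta^*$ in $V$ with the same class.

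  In case~(T), consider the path $\alpha^*=F_U^i\circ\eta^*$ from $x$ to $y$. It consists of subpaths of $\alpha$ and $O(s)$ paths on $\partial U$. Boundary curves of $U$ have order at most $2$ in $G_U$, so $|\alpha^*|=O(s)$. Since $\alpha^*$ survives at least $R$ steps, it survives forever by Lemma~\ref{lem:incell}, and so does $\eta$.

  In case~(E), the lifted subpaths of $\alpha$ have total length $O(s)$, by contraction. Consider a path on $\partial H$ that makes at most $\theta$ turns. Its image on $\partial U$ has class $a\gamma^ka'$, where $a,a'$ are bounded, $\gamma$ is trivial or one of finitely many peripheral generators, and $|k|\le\theta\deg(F_U^i|_{\partial H})$. A lift of such an expression under $F_U^e$ has the form $a_1\gamma_1^{k_1}a_1'$. Here $k_1$ is the integer quotient of $k$ by the degree of the lifted boundary curve, and the remainder is absorbed in $a_1'$; so $|a_1|\le\frac12|a|+C$ and $|a'_1|\le\frac12|a'|+C$. After all $i$ lifts, the outer factors are bounded and the exponent is at most $\theta$ in modulus. The path on $\partial H$ thus has length $O(\theta+1)$. Hence $|\eta|=O(s^3)$, and Lemma~\ref{lem:incell} applies to $\eta$.
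\end{proof}

\begin{cor}\label{cor:time}
  If the strands of $m\in\Br^\infty$ have at most $s\ge2$ segments, then $\phi^j(m)\in\Br(L)$ for all $j\ge C\log^2s$.
\end{cor}
\begin{proof}
  In Proposition~\ref{prop:fitting}, the set $Q_{0,p}$ is a union of loops based on $D$, with $O(s)$ segments. A coincidence of two points on these loops gives a path: follow one loop from its base point to the common point, and the other loop back to its base point. The coincidence persists to level $j$ exactly when this path survives $j$ steps. So there is no loss after level $C\log^2s$.
\end{proof}

\subsection{Rays}\label{ss:rays}
A \emph{backward orbit} is a sequence $(x_j)_{j\ge0}$ in $X$ with $F(x_{j+1})=x_j$. A path in $X$ from $x_0$ to $y_0$ \emph{joins} $(x_j)$ to $(y_j)$ if, for all $j$, its $F^j$-lift starting at $x_j$ ends at $y_j$. Being joined is an equivalence relation. A \emph{ray} is a path $\beta\colon[0,\infty)\to S^2\setminus\wtA$ with $F\beta(t+1)=\beta(t)$.

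\begin{prop}\label{prop:rays}
  For each cell there is a finite set $\OO_U$ of backward orbits in $U'$ or starting at $*$, with the following property. Let $\beta$ be a ray such that $\beta|_{[0,1]}$ has at most $s\ge2$ segments, and set $N=\lceil C\log^2s\rceil$. Then, for some cell, $(\beta(N+j))_j$ lies in $U'$ and is joined to a member of $\OO_U$ by a path $\ell$ in $U\cap X$. In case~\textup{(H)} the path may be taken short, in case~\textup{(E)} $|\ell|=O(1)$, and in case~\textup{(T)} $|\ell|\le2^{O(N)}$.
\end{prop}
\begin{proof}
  Choose $N_0=O(\log^2s)$ so that Theorem~\ref{thm:survival} applies, with $N_0-1$ steps, to all subpaths of $\beta|_{[0,2]}$. We take for $N$ a large multiple of $N_0$. The path $\beta|_{[j,j+1]}$ has at most $C^js$ segments.

  Suppose first that $\beta(N_0+t)\in\Gamma$ for some $t\in[0,1]$, and take the least such $t$. Then $\beta|_{[t,t+1]}$ is a loop that survives $N_0-1$ steps, hence forever. So $\beta(t+j)=\beta(t)$ for all $j$. The path $\beta|_{[N_0,N_0+t]}$ joins $(\beta(N_0+j))_j$ to the constant orbit at $\beta(t)$, and meets $\Gamma$ only at its end. From the $p$-th on, its lifts lie in $U'$, for a cell adjacent to $\Gamma$ at $\beta(t)$. Let $\ell$ be its $(N-N_0)$-th lift, prolonged along $\Gamma$ to the base point. The bounds hold, by contraction in case~(E); in case~(H) any path in $U\cap X$ with the same ends will do. We put in $\OO_U$ the constant orbits at the base points of $\Gamma\cap U'$.

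  Otherwise $\beta|_{[N_0+j,\infty)}$ avoids $F^{-j}(\Gamma)$ and lies in a single tile $U_j$. These tiles form a nest, so from time $N_0+p$ on the ray lies in $U'$ for some cell. In case~(H), any path in $U\cap X$ from $\beta(N)$ to $*$ joins our orbit to the unique $F_U$-backward orbit of $*$, which we put in $\OO_U$.

  In the other cases let $\ell$ be a path from $\beta(N)$ to $*$, with lift $\ell'$ starting at $\beta(N+1)$. The concatenation of $\ell^{-1}$, $\beta|_{[N,N+1]}$ and $\ell'$ is an element $b\in B_U$. The path $\ell$ joins our orbit to the orbit $o(b)$ formed by the endpoints of the powers $b^{\otimes j}$. In case~(E), take $\ell$ short; then $b$ lies in a fixed finite set, by contraction. In case~(T), a short $\ell$ gives $|z_b|\le2^{O(N)}$. Appending to $\ell$ a loop that represents a translation conjugates $b$ by that translation. We can thus bring $z_b$ into $\Lambda\cap[0,1)^2$, and again $b$ lies in a fixed finite set. We put the corresponding orbits $o(b)$ in $\OO_U$.
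\end{proof}

\subsection{Finiteness}\label{ss:finite}
Fix a homeomorphism $h_0$, isotopic to the identity rel $A$, with $h_0(D)\cap\wtA=\emptyset$. Let $\wtg\in\FF$. Since $\wtg^q$ and $F$ are isotopic rel $A$, we have $h_0\wtg^q=Fh_1$ with $h_1$ isotopic to the identity rel $A$. Choose an isotopy rel $A$ from $h_0$ to $h_1$ along which the points of $D$ avoid $\wtA$. Lifting it repeatedly, we obtain homeomorphisms $h_t$ for all $t\ge0$ with
\begin{equation}\label{eq:rays}
  h_t\wtg^q=Fh_{t+1}.
\end{equation}
For each $d\in D$, the path $\beta_d(t)=h_t(d)$ is a ray.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Proposition~\ref{prop:rays} assigns to $\wtg$ a $D$-tuple of orbits in the finite set $\bigcup_U\OO_U$. Suppose that $\wtg'$, with data $h'_t$ and $N'$, is assigned the same tuple. Then for each $d$ some path joins $(h_{N+j}(d))_j$ to $(h'_{N'+j}(d))_j$. Perturb these paths into a motion of distinct points, and extend it to an isotopy rel $A$ from the identity to a homeomorphism $k_0$. The lifted isotopies end at homeomorphisms $k_j$ with $k_jF=Fk_{j+1}$ and $k_jh_{N+j}(d)=h'_{N'+j}(d)$. So
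  \[(h'_{N'+j})^{-1}k_jh_{N+j},\qquad j\ge0,\]
  is a lifting sequence from $\wtg^q$ to $(\wtg')^q$. By Proposition~\ref{prop:strata}, the strata of $\wtg$ and $\wtg'$ are conjugate under $\Br$. There are thus finitely many strata up to conjugation by $\Br$. Choose one map $\wtf_i$ from each class. Then~(1) holds, and~(2) is Proposition~\ref{prop:strata}(2).

  By the Birman sequence, $Z(f)$ acts on the set of $\Br$-conjugacy classes in $\FF$. This set is $\bigsqcup_i\RR(\Br(L_i))$, and $Z(f)$ permutes its $r$ parts. Let $Z_0$ be the stabilizer of the part $\RR(\Br(L))$ containing $\wtf$. An element of $Z(f)$ lifts to $Z(\wtf)$ exactly when it fixes the class of $\wtf$. The kernel of $Z(\wtf)\to Z(f)$ is $\Br(L)^\phi$, by Proposition~\ref{prop:strata}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}(2)]
  We have $\Br(L)=1$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:preper}, both maps $Z(\wtf)\to Z(f')\to Z(f)$ are injective with image of finite index. By Theorem~\ref{thm:B}, every portrait conjugacy contains a conjugacy. This gives~(E1) and identifies the image of $Z(\wtf)$. An element of the centralizer of the portrait is a portrait conjugacy $Kh\subset\Br$ from $\wtf$ to itself. It contains an element of $Z(\wtf)\cap\Br=1$, so it is trivial.
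\end{proof}

\section{Algorithmic questions}\label{ss:algo}
\subsection{Compressed mapping classes}
The intermediate braids may be exponentially long, so we compress them. Fix a triangulation of a marked sphere, and a finite generating set of Dehn twists that meets every conjugacy class of twists. A pure mapping class $m$ is determined by the matrix of intersection numbers between the edges of the triangulation and their images. Let $\|m\|$ be the logarithm of the size of its entries. We use the following known fact, see~\cite{Dy} and also~\cite{AHT,Be}: \emph{this matrix, written in binary, and a zipped word for $m$ can be computed from each other in polynomial time.}

In particular the word problem for zipped words is solvable in polynomial time. So are the following tasks.
\begin{itemize}
\item Multiplying classes and erasing marked points. We have $\|mm'\|\le\|m\|+\|m'\|+C$.
\item Rewriting $mF_1$ as $F_2m'$, for $F_1,F_2$ in a finite basis of a fixed mapping class biset. This is done one syllable at a time, since a fixed power of each twist lifts to a multitwist. Lifting multiplies intersection numbers by at most a constant, so $\|m'\|\le\|m\|+C$.
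\item Recognizing a class supported in $L$, and writing it in twists about curves of $L$. Its restriction to a component is found by erasing all but one marked point in each hole. What remains must be a multitwist about $\partial L$, whose exponents are read off in the abelianization.
\item Testing membership in $\Br(L)$. This group is the kernel of erasing $D$ in the mapping class group of $L$ rel boundary, so the test consists of word problems and linear equations in the boundary twists.
\end{itemize}
We pass to the matrix and back after every step. Polynomially many lifts then take polynomial time.

\subsection{Normal forms}
\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
  We may assume that the input is a fixed element of $\FF$ times a word of length $n$ that represents a braid. The group $\Mod(A)$ satisfies a quadratic isoperimetric inequality~\cite{Mo}. So this braid is a product of $O(n^2)$ conjugates of fixed braids by words of length $O(n^2)$. Conjugation by a generator multiplies word length in $\Br$ by at most $C$. Hence the strands can be drawn with $2^{O(n^2)}$ segments, and the rays $\beta_d$ of~\eqref{eq:rays} satisfy Proposition~\ref{prop:rays} with $N=O(n^4)$.

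  We run the following steps for each $i$, with $\wtf=\wtf_i$ and the corresponding $F$, abandoning any branch in which an operation fails. The last step verifies the answer. It therefore suffices to show that some branch succeeds when $\wtg$ is conjugate under $\Br$ into the stratum of $\wtf$.

  \emph{Step 1. Compute the $h_j$ of~\eqref{eq:rays} for $j\le CN$.} We store $h_j$ as $\kappa_j\mu_j$, with $\mu_j\in\Br$ and $\kappa_j$ a short motion from $D$ to $h_j(D)$. Rewrite $\mu_j\wtg^q$ as $F\kappa\mu'$, with $\mu'\in\Br$ and $\kappa$ one of finitely many motions from $D$ to $F$-preimages of $D$. Then $h_{j+1}=\kappa_j'\kappa\mu'$, where $\kappa'_j$ is the lift of $\kappa_j$. The motion $\kappa_j'\kappa$ differs from a chosen short motion $\kappa_{j+1}$ by a braid of bounded length. So $\|\mu_{j+1}\|\le\|\mu_j\|+O(n)$, and the points $h_j(d)$ have rational coordinates with $O(j+1)$ digits.

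  \emph{Step 2. List candidates for a path joining $(\beta_d(N+j))_j$ to the constant orbit at $d$.} Such a path exists. Indeed there is a lifting sequence $(H_j)$ from $\wtg^q$ to $F$, by Proposition~\ref{prop:strata}(3). An isotopy rel $A$ from $h_N$ to $H_0$ lifts to isotopies from $h_{N+j}$ to $H_j$, and we take the track of $d$.

  Hence the orbit $o\in\OO_U$ given by Proposition~\ref{prop:rays} is joined to $d$ too. Fix in advance a joining path for every such pair $(o,d)$. It remains to find $\ell$, and we try all $U$ and $o$. In cases~(H) and~(E), it suffices to try boundedly many short paths.

  In case~(T), the orbit $o$ is the projection of $(b^j\hat y)_j$, for a fixed $b\in B_U$ and a fixed point $\hat y$ of the universal cover. Short paths from $*$ determine points $\hat x_j$ over $\beta_d(N+j)$. By lifting these paths we compute the $b_j\in B_U$ with $b_j\hat x_j=\hat x_{j+1}$. If $\ell$ runs from $\hat x_0$ to $g\hat y$, then
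  \[g\in(b_{J-1}\cdots b_0)^{-1}\,G_U\,b^J\qquad\text{for all }J.\]
  For each of the two possible linear parts of $g$, its translation part thus lies in a known coset of $M^J\Z^2$. By~\eqref{eq:form}, non-zero vectors of this lattice have norm at least $2^{J/2}/C$, whereas $|\ell|\le2^{O(N)}$. For $J$ a large multiple of $N$, the translation part is therefore the shortest vector of its coset, and Gauss reduction finds it. We may then take for $\ell$ a short path, followed by powers of two fixed simple loops representing a basis of $\Z^2$, followed by a short path.

  \emph{Step 3. Conjugate.} For each choice of candidates, push the points $h_N(d)$ to $d$ along these paths, one after the other and with small detours around the other points. Composing with $h_N$ gives a braid $h$. A push along a simple loop is a product of two commuting twists, so $h$ has a zipped word of polynomial size. For the right candidates, $h$ starts a lifting sequence from $\wtg^q$ to $F$, as in the proof of Theorem~\ref{thm:A}. By Proposition~\ref{prop:strata}(3), $h\wtg h^{-1}=\wtf m$ with $m\in\Br^\infty$. By construction the strands of $h$, and hence those of $m$, have $2^{O(N)}$ segments.

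  \emph{Step 4. Lift.} Apply~\eqref{eq:step} $CN^2$ times, recording the conjugators, and test whether the result lies in $\wtf\Br(L)$. For the right candidates it does, by Corollary~\ref{cor:time}.
\end{proof}

\subsection{The conjugacy problem}
We must finally allow conjugators that are not braids. Let $D$ be periodic, let $\wtf$ restrict to $\psi\colon L\to L$, and fix a normal subgroup $\Theta$ of finite index in $\Mod(\wtA)$. Let $\Mod(L)$ be the pure mapping class group of the marked surface $L$ rel boundary, and let $\Tw$ be its central subgroup of boundary twists. Let $\Mod(L^c)\le\Mod(\wtA)$ consist of the classes supported outside $L$. Write $u^\psi=\psi^{-1}u\psi$, and consider the group
\[\mathcal E=\{(u,t,v)\in\Mod(L)\times\Tw\times\Mod(L^c)\mid uv\,\wtf=\wtf\,u^\psi tv\}.\]

\begin{lem}\label{lem:extend}
  There is a normal subgroup $W$ of finite index in $\Mod(L)$ such that, for every $u\in[W,W]$, there is $v$ with $(u,1,v)\in\mathcal E$ and $uv\in\Theta$.
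\end{lem}
\begin{proof}
  The subsurfaces $L^{(j)}=\wtf^{-j}(L)\setminus\wtf^{-(j-1)}(L)$, for $j\ge1$, are disjoint from each other and from $L$, and $\wtf^{-1}(L^{(j)})=L^{(j+1)}$. By Euler characteristic, only finitely many of their components have rank at least $3$. Choose $k$ such that $L^{(k+1)}$ has none. The mapping classes supported in $L^{(k+1)}$ are then multitwists about one multicurve, so they commute.

  Let $W$ consist of the classes that lift through $\wtf^j\colon L^{(j)}\to L$, for all $j\le k+1$, to homeomorphisms fixing the boundary and the preimages of marked points. It has finite index. These lifts define homomorphisms $\lambda_j\colon W\to\Mod(L^c)$ with commuting images, and
  \[u\wtf=\wtf\,u^\psi\lambda_1(u),\qquad\lambda_j(u)\wtf=\wtf\lambda_{j+1}(u)\quad(1\le j\le k).\]
  With $v=\lambda_1(u)\cdots\lambda_k(u)$ we get $uv\wtf=\wtf u^\psi v\lambda_{k+1}(u)$, and $\lambda_{k+1}$ vanishes on commutators. Finally shrink $W$ so that it is normal and the homomorphism $u\mapsto uv$ takes values in $\Theta$.
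\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
  Conjugating by lifts of the given words, we may assume that both maps lie over $f$. By Lemma~\ref{lem:preper}, it suffices to work rel $A'$ and to decide which cosets of $\Theta$ contain a conjugacy, where $\Theta$ is the kernel of the action on $\mathcal H$. So assume that $D$ is periodic, and compute the two normal forms.

  If their strata are not conjugate under $\Mod(\wtA)$, then neither are the maps; this is read from a finite table. Otherwise a conjugator from the table reduces us to two maps $\wtf m$ and $\wtf m'$, with $\wtf=\wtf_i$ and $m,m'\in\Br(L)$.

  A conjugacy between them preserves the hull. It is therefore a product $uv$ with $u\in\Mod(L)$ and $v\in\Mod(L^c)$, and $u$ conjugates $\psi m$ to $\psi m'$ modulo $\Tw$. In other words, for some $t$ the pair $(u,t)$ belongs to
  \[\Sigma=\{(u,t)\in\Mod(L)\times\Tw\mid m'um^{-1}=u^\psi t\}.\]
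  For $(u,t)\in\Sigma$, the equation $uv\wtf m=\wtf m'uv$ is equivalent to $(u,t,v)\in\mathcal E$.

  The set $\Sigma$ is empty or a coset of a subgroup. Collapse the holes of the components of $L$ to points, and give the oracle the first return maps of $\psi m$ and $\psi m'$ on each cycle of the resulting spheres. Together with generators of $\Tw$, its answers yield a representative and generators for that coset. If the hull is trivial, then $\Mod(L)=1$ and there is nothing to ask.

  Now map $\mathcal E$ by $(u,t,v)\mapsto(u,t,uv)$ to the finitely generated virtually abelian group
  \[\Pi=\Mod(L)/[W,W]\times\Tw\times\Mod(\wtA)/\Theta.\]
  Its image $\overline{\mathcal E}$ is a subgroup that does not depend on the input. By Lemma~\ref{lem:extend}, a coset $c\Theta$ contains a conjugacy if and only if the image of $\Sigma\times\{c\}$ in $\Pi$ meets $\overline{\mathcal E}$. After passing to Schreier generators in a fixed free abelian subgroup of finite index, this is a bounded number of systems of linear equations over $\Z$. They are solved in polynomial time.
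\end{proof}

\section{Examples}\label{ss:examples}
The polynomial $z^2-1$ has post-critical set $P=\{0,-1,\infty\}$ and two repelling fixed points $\alpha,\beta$. Isotope it near $\beta$ so that it is the identity on a disc $\Delta\ni\beta$. We mark this map in three ways. By Proposition~\ref{prop:hull}, each $L_d$ has a single hole, and it misses $P$ because both cycles in $P$ contain critical points.

\begin{exple}\label{ex:1}
  Let $A=P$, and let $D\subset\Delta$ have $k\ge2$ points. Then $L=\Delta$, the group $K_L=\Br(L)$ is the pure braid group on $k$ strands, and $\phi$ is the identity on it. The maps $\wtf m$, for $m\in\Br(L)$, all have the same biset and portrait, and $M(f)$ is a point. By Theorem~\ref{thm:A}, $\wtf m$ and $\wtf m'$ are conjugate exactly when $m$ and $m'$ are conjugate pure braids, and $Z(\wtf m)$ is the centralizer of $m$. So~(E1) and~(E2) fail.
\end{exple}

\begin{exple}\label{ex:2}
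  Let $A=P\cup E$, where $E\subset\Delta$ has three points, and let $D=\{\alpha\}$. Both $f$ and $\wtf$ have infinitely many Levy curves. If the disc $L_\alpha$ contained a point of $E$, some path from $\alpha$ to $\beta$ would be homotopic rel $P$ to its own lift, contradicting the expansion of $z^2-1$. So the hull is trivial, and (E1)--(E3) hold although neither map is geometric.
\end{exple}

\begin{exple}
  Keep $A=P\cup E$, take $\ord\equiv\infty$, and let $D$ be one further point of $\Delta$. Then $L=\Delta$ and $K_L=1$, so~(E1) holds. The set $\RR(\Br(L))$ consists of the free homotopy classes of loops in $\Delta\setminus E$. The pure braid group of $E$ in $\Delta$ centralizes $f$, and acts on this set in the usual way. Let $m$ push the extra point along a simple loop enclosing two points of $E$. The class of this loop has an infinite orbit, so the image of $Z(\wtf m)$ has infinite index in $Z(f)$. Thus~(E3) fails for $\wtf m$.
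\end{exple}

\end{document}
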